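\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\lsep}{\ell^{\mathrm{sep}}}

\begin{document}

\title{On the Minimum Sub-Packetization Size of Reed-Solomon Codes with Near-Optimal Repair Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many storage systems protect their data with a Reed-Solomon (RS) code. If the code has length $n$, redundancy $r$ and symbols in $GF(q^\ell)$, then repairing one node takes at least $(n-1)\ell/r$ symbols over $GF(q)$. We ask how large the sub-packetization size $\ell$ must be when this bound may be exceeded by a factor $1+\epsilon$. A scheme of Li, Wang and Jafarkhani uses $\ell\approx r^{(r-1)/\epsilon}\log_q n$. We construct RS codes with $\ell\le 2^{O(\log^2 r/\epsilon)}\lceil\log_q n\rceil$ for all $n,r,q$, and we prove lower bounds that are exponential in $1/\epsilon$. For every fixed $r$, our bounds determine the optimal $\log\ell$ up to a constant factor, among all linear repair schemes and for all $q$, $n\ge 2r+2$ and $\epsilon\le 1/10$. For growing $r$, they determine it up to an absolute constant among separable schemes, a class that contains the standard near-optimal schemes. In this class the exponent $\log^2 r/\epsilon$ is optimal for long codes. Without separability, a gap that is polynomial in $r$ remains in the exponent.
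\end{abstract}

\section{Introduction}

A distributed storage system keeps each symbol of a codeword on its own node. When a node fails, the surviving nodes, called helpers, send data from which the lost symbol is rebuilt. The amount of this data is the \emph{repair bandwidth}. We consider Reed-Solomon (RS) codes of length $n$, dimension $k$ and redundancy $r=n-k\ge2$ over $\FF=GF(q^\ell)$, with repair schemes that are linear over $\BB=GF(q)$. The degree $\ell$ is the \emph{sub-packetization size}. For any maximum distance separable (MDS) code, the bandwidth $b$ in symbols over $\BB$ obeys the minimum storage regenerating (MSR) bound \cite{DGW}
\begin{equation}\label{eq:msr}
b\ge \frac{(n-1)\ell}{r}.
\end{equation}
We say that a scheme has \emph{excess} $\epsilon$ if $b\le(1+\epsilon)(n-1)\ell/r$.

Guruswami and Wootters \cite{GW} characterized linear repair by dual codewords. Their scheme and that of Dau and Milenkovic \cite{DM} have $\ell=\log_q n$, but stay far from \eqref{eq:msr}. At the other end, Tamo, Ye and Barg \cite{TYB} met \eqref{eq:msr} with $\ell=e^{O(n\ln n)}$ and showed that $\ell=e^{\Omega(k\ln k)}$ is necessary. Their construction was improved in \cite{QFXF}. The exact minimum of $\ell$ at $\epsilon=0$ was recently found by Fang et al. \cite{FQXF} and by Y.~Li \cite{YLi}.

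Less is known for $\epsilon>0$. Ye and Barg \cite{YB} reached excess $2/(n-1)$ with $\ell=r^n$. Chowdhury and Vardy \cite{CV} lowered this to $\ell=rs^{n-1}$, with excess $3r/(n-1)$, when $r$ is a power of $s$ (see \cite{YLi} for a later refinement for composite $r$). Li, Wang and Jafarkhani \cite{LWJ} took the evaluation points from $m$ cosets of a subfield and obtained
\begin{equation}\label{eq:lwj}
n=(q^a-1)m,\qquad \ell=ar^m,\qquad b<\frac{\ell}{r}\big(n+1+(r-1)(q^a-2)\big).
\end{equation}
For long codes, this is excess $\epsilon$ with $\ell\approx r^{(r-1)/\epsilon}\log_q n$. For a fixed rate and a fixed $\epsilon$, Guruswami and Jiang \cite{GJ} achieved $\ell=r^{O(1/\epsilon)}$.

\textbf{Motivation}:
The dependence of $\ell$ on the bandwidth was left open in \cite{LWJ}, and there are two obstacles to settling it. First, a helper in \eqref{eq:lwj} that shares its coset with the failed node sends its whole symbol. This forces about $r/\epsilon$ cosets, so the exponent grows at least linearly in $r$. Second, the exponential lower bounds of \cite{TYB,FQXF,YLi,AG} need equality in \eqref{eq:msr}, and the bound of \cite{RTGE} for $\epsilon>0$ is at most logarithmic in $n$. Guruswami and Jiang conjectured that $\ell=r^{\Omega(1/\epsilon)}$ whenever each helper sends at most $(1+\epsilon)\ell/r$ symbols \cite{GJ}. To our knowledge, no lower bound exponential in $1/\epsilon$ was known, even for $r=2$.

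\textbf{Contributions}:
Let $\ell^*$ be the least $\ell$ for which some $RS(n,k)$ code over $GF(q^\ell)$ repairs every node with excess $\epsilon$. Let $\lsep\ge\ell^*$ be the same minimum for \emph{separable} schemes, in which all but an $\epsilon$ fraction of the repair polynomials form an array $\{\eta_t\, g(x)x^u\}$ (Definition~\ref{def:sep}). The near-MSR and MSR schemes of \cite{YB,CV,LWJ,GJ,TYB,QFXF} are all of this form. Put
\begin{equation}\label{eq:phipsi}
\Phi=\ln r\cdot\min\Big\{\frac{\ln r}{\epsilon},\ \frac{n}{\epsilon r},\ n\Big\},\qquad
\Psi=\min\Big\{\ln\frac1\epsilon,\ n\ln n\Big\}+\ln\lceil\log_q n\rceil .
\end{equation}
Theorem~\ref{thm:main} gives the following for all $q$, $n\ge2r+2$ and $0<\epsilon\le1/10$, with absolute implied constants.
\begin{itemize}
\item We construct codes with $\ln\ell=O(\Phi+\Psi)$. In particular, $\ell^*\le 2^{O(\log^2r/\epsilon)}\lceil\log_q n\rceil$, so the factor $r\log r$ in the exponent of \cite{LWJ} drops to $\log^2 r$.
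\item Every linear scheme has $\ln\ell=\Omega(\min\{n,\frac1{\epsilon r}\}+\Psi)$. For each fixed $r$ this matches the construction, and it determines $\ln\ell^*$ up to a constant factor.
\item For separable schemes, the dependence on $r$ is also optimal: $\ln\lsep=\Theta(\Phi+\Psi)$.
\end{itemize}
For $\epsilon\ge1/n$, the last two results prove the lower bound conjectured in \cite{GJ} for bounded $r$ and for separable schemes, respectively. We do not prove it for unrestricted schemes with growing $r$. Table~\ref{tab:compare} compares the schemes.

\begin{table}[t]
\centering
\caption{\normalfont Sub-packetization sizes of RS codes with bandwidth close to the MSR bound.}\label{tab:compare}
\begin{tabular}{|c|c|c|c|}
\hline
 & excess & sub-packetization size & restrictions\\ \hline
Schemes in \cite{TYB,QFXF,FQXF,YLi} & $0$ & $e^{O(n\ln n)}$ & \\ \hline
Scheme in \cite{YB} & $2/(n-1)$ & $r^n$ & \\ \hline
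Scheme in \cite{CV} & $3r/(n-1)$ & $rs^{n-1}$ & $r$ a power of $s$\\ \hline
Scheme in \cite{LWJ} & $\epsilon$ & about $r^{(r-1)/\epsilon}\log_q n$ & $n$ large\\ \hline
Scheme in \cite{GJ} & $\epsilon$ & $r^{O(1/\epsilon)}$ & $r/n$ and $\epsilon$ fixed, $n$ large\\ \hline
Construction I & $\epsilon$ & $2^{O(\log^2 r/\epsilon)}\lceil\log_q n\rceil$ & $\epsilon\le1$\\ \hline
Construction II & $\epsilon$ & $\epsilon^{-1}r^{O(\min\{n,\,n/(\epsilon r)\})}\lceil\log_q n\rceil$ & $\epsilon\le1$\\ \hline
\end{tabular}
\end{table}

Section II recalls linear repair and builds the finite fields that we use. Section III gives the constructions. Section IV proves the lower bounds and derives the tradeoff. Section V concludes.

\textbf{Notation}:
We write $[m]=\{1,\dots,m\}$, and $\Ex$ denotes expectation. Subspaces and dimensions are over $\BB$ unless a subscript says otherwise. For subspaces $X,Y\subseteq\FF$, the product $XY$ is the span of $\{xy:x\in X,y\in Y\}$. If $Y\ne0$, then $\dim XY\ge\dim X$.

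\section{Preliminaries}

The code $RS(n,k)$ consists of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$, where $f\in\FF[x]$ has degree less than $k$ and $\alpha_1,\dots,\alpha_n\in\FF$ are distinct. All $n-1$ surviving nodes are available as helpers.

Let $\mathscr C\subseteq\FF^n$ be any $\FF$-linear MDS code of dimension $k$. For a subspace $V\subseteq\mathscr C^\perp$, let $V(j)\subseteq\FF$ be its projection to coordinate $j$. By \cite[Thm.~4]{GW}, node $i$ has a linear repair scheme with bandwidth at most $b$ if and only if some $\ell$-dimensional $V\subseteq\mathscr C^\perp$ satisfies the \textbf{full rank condition} and the \textbf{repair bandwidth condition}
\begin{equation}\label{eq:gw}
V(i)=\FF,\qquad \sum_{j\ne i}\dim V(j)\le b .
\end{equation}
We identify the scheme with $V$. Helper $j$ sends $\dim V(j)$ symbols, and the projection $V\to V(i)$ is a bijection. A scheme with excess $\epsilon$ is \emph{balanced} if $\dim V(j)\le(1+\epsilon)\ell/r$ for all $j\ne i$.

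For an RS code, the dual codewords are the evaluations of the polynomials of degree less than $r$, up to nonzero column multipliers that do not affect \eqref{eq:gw}. We then view $V$ as a space of \emph{repair polynomials}, with $V(j)=\{p(\alpha_j):p\in V\}$.

\begin{defn}\label{def:sep}
A repair scheme $V$ of an RS code is \emph{$\epsilon$-separable} if
\[
V\supseteq g(x)\,(S+Sx+\dots+Sx^{\sigma-1})
\]
for a nonzero $g\in\FF[x]$, an integer $\sigma\ge1$ and a subspace $S\subseteq\FF$ with $\sigma\dim S\ge(1-\epsilon)\ell$. All three may depend on the failed node. In the definition of $\lsep$, the schemes are $\epsilon$-separable and have excess $\epsilon$.
\end{defn}

Two known results will cover extremely small $\epsilon$.
\begin{itemize}
\item[(A)] If every node of an $\FF$-linear MDS code with $r\ge2$ has a linear scheme meeting \eqref{eq:msr}, then $\ell$ is at least the product of the first $k-1$ primes \cite[Thm.~5]{TYB}.
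\item[(B)] For any $q$ and any distinct primes $\pi_1,\dots,\pi_n\ge r$, there is an RS code with $\ell=r\pi_1\cdots\pi_n$ in which every node has a scheme $S+Sx+\dots+Sx^{r-1}$ meeting \eqref{eq:msr} \cite{QFXF}.
\end{itemize}

Our evaluation points will be built from many independent elements of degree two. A finite field has only one quadratic extension, so we start in a function field. Let $\EE$ be a finite field, and let $c_1,\dots,c_M\in\EE$ be linearly independent over its prime field. For an indeterminate $z$ and $v\in[M]$, choose $y_v$ with
\begin{equation}\label{eq:y}
y_v^2=z-c_v\quad(|\EE|\text{ odd}),\qquad y_v^2+y_v=c_vz\quad(|\EE|\text{ even}).
\end{equation}
Put $\KK=\EE(z,y_1,\dots,y_M)$, $R=\EE[z,y_1,\dots,y_M]$, and $y^I=\prod_{v\in I}y_v$ for $I\subseteq[M]$. Let $R_N$ be the $\EE$-span of the monomials $z^ty^I$ with $0\le t<N$. By \eqref{eq:y}, $y_vR_N\subseteq R_{N+1}$.

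\begin{lem}\label{lem:field}
\begin{enumerate}
\item[(a)] The extension $\KK/\EE(z)$ is Galois of degree $2^M$, and the $y^I$ form a basis.
\item[(b)] For $P\subseteq[M]$, the element $\sum_{v\in P}c_vy_v$ has degree $2^{|P|}$ over $\KK_P=\EE(z,y_v:v\notin P)$.
\item[(c)] For every integer $L\ge2M$, there are an extension $\FF_0$ of $\EE$ of degree $L2^M$ and an $\EE$-algebra homomorphism $\varphi:R\to\FF_0$ that is injective on $R_{L-M}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $\overline\EE$ be an algebraic closure of $\EE$. In odd characteristic, no nonempty product of the $z-c_v$ is a square in $\overline\EE(z)$. In characteristic two, a nonempty sum of the $c_vz$ has a simple pole, so it is not of the form $f^2+f$. By Kummer or Artin--Schreier theory, the $y_v$ generate an extension of degree $2^M$ of $\overline\EE(z)$. This proves (a) and shows that $\EE$ is the full constant field of $\KK$.

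The automorphisms of $\KK/\KK_P$ replace $y_v$ by $-y_v$, or by $y_v+1$, for $v$ in a subset $P'\subseteq P$. If $P'\neq\emptyset$, the element in (b) changes by $-2\sum_{v\in P'}c_vy_v\ne0$, or by $\sum_{v\in P'}c_v\neq0$. This proves (b).

Let $\mathfrak g_M$ be the genus of $\KK$, so $\mathfrak g_1=0$. The field $\KK$ is the compositum of $\EE(z,y_1,\dots,y_{M-1})$, of index $2$, and the rational field $\EE(y_M)$, of index $2^{M-1}$. Castelnuovo's inequality \cite[Thm.~3.11.3]{Sti} gives $\mathfrak g_M\le2\mathfrak g_{M-1}+2^{M-1}-1$, and hence $\mathfrak g_M\le M2^{M-1}-1$. A function field of genus $\mathfrak g$ over a finite field has a place of every degree at least $4\mathfrak g+3$ \cite[Cor.~5.2.10]{Sti}. So $\KK$ has a place $\mathfrak p$ of degree $L2^M$.

The pole divisor $(z)_\infty$ has degree $2^M$, so it does not contain $\mathfrak p$. Also $2(y_v)_\infty=(z)_\infty$. Hence reduction at $\mathfrak p$ is a homomorphism $\varphi$ from $R$ to the residue field $\FF_0$. A nonzero $f\in R_{L-M}$ has $(f)_\infty\le(L-1)(z)_\infty$. Its zero divisor therefore has degree less than $L2^M$, and $\varphi(f)\ne0$.
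\end{IEEEproof}

\section{Reed-Solomon repair schemes from quadratic extensions}

Throughout this section, $2\le r<n$ and $T=\lceil\log_2r\rceil$. The constructions rest on three ideas.

(i) The evaluation point of node $j$ involves a set $P_j$ of $T$ of the elements $y_v$. It has degree $2^T\ge r$ over the remaining ones, which gives the full rank condition.

(ii) The sets may overlap. Helper $j$ of node $i$ pays only a factor $2^{|P_i\cap P_j|}$, and this is close to $1+\epsilon$ on average as soon as $M$ is about $T^2/\epsilon$. Overlaps of other kinds appear in the digit windows of \cite{CV} and in the shared prime factors of \cite{FQXF,YLi}.

(iii) All the $y_v$ are quadratic over the same variable $z$. Passing to a finite field therefore costs only the factor $L$ of Lemma~\ref{lem:field}, which is polynomial in $M$, $r$ and $1/\epsilon$.

\subsection{Schemes for a given family of sets}

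Since $r$ need not be a power of two, we use the following lemma. It is a version, for arbitrary fields and with controlled coefficients, of the splitting subspaces in \cite{TYB,QFXF,AR}. Its proof is in Appendix~A.

\begin{lem}\label{lem:split}
Let $\EE\subseteq\KK'\subseteq\KK$ be fields, and let $\alpha\in\KK$ be separable of degree $D$ over $\KK'$. Let $\sigma\le D$ and $\sigma<|\EE|$. Then there are vectors $\xi_1,\dots,\xi_D\in\KK^\sigma$, with entries in the $\EE$-span of $1,\alpha,\dots,\alpha^{D-1}$, such that the vectors $\alpha^u\xi_t$, $0\le u<\sigma$, $t\in[D]$, are linearly independent over $\KK'$.
\end{lem}

\begin{thm}\label{thm:general}
Let $P_1,\dots,P_n$ be $T$-subsets of $[M]$, not necessarily distinct. Let $\sigma\in[r]$ and $0<\delta\le1/2$, and put
\[
a=\max\{M,\lceil\log_qn\rceil\},\qquad L=\lceil r(M+3r)/\delta\rceil,\qquad \ell=a\sigma L2^M .
\]
There is an $RS(n,k)$ code over $GF(q^\ell)$ with the following property. For every node $i$ and every $Z\subseteq[n]\setminus\{i\}$ with $|Z|\le r-\sigma$, node $i$ has a $\delta$-separable scheme in which the nodes of $Z$ send nothing, and every other helper $j$ sends at most $(2^{|P_i\cap P_j|}+\delta)\ell/\sigma$ symbols.
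\end{thm}

\begin{IEEEproof}
Let $\EE=GF(q^a)$. Since $a\ge M$, the elements $c_v$ exist, and since $L\ge2M$, Lemma~\ref{lem:field} gives $\varphi:R\to\FF_0$. Let $\FF$ be the extension of $\FF_0$ of degree $\sigma$, with basis $\omega_1,\dots,\omega_\sigma$. Then $[\FF:\BB]=\ell$. The map
\[
\psi:R^\sigma\to\FF,\qquad \psi(f_1,\dots,f_\sigma)=\sum_{w}\varphi(f_w)\omega_w,
\]
is injective on $(R_{L-M})^\sigma$, and $\psi(hf)=\varphi(h)\psi(f)$ for $h\in R$.

Choose distinct $\gamma_1,\dots,\gamma_n\in\EE$. They separate nodes with the same set, as the subfield multipliers do in \cite{LWJ}. Define
\[
\hat\alpha_j=\gamma_j+\sum_{v\in P_j}c_vy_v,\qquad \alpha_j=\varphi(\hat\alpha_j).
\]
The $\hat\alpha_j$ are distinct elements of $R_1\subseteq R_{L-M}$, so the evaluation points $\alpha_j$ are distinct.

Fix $i$ and $Z$, and put $D=2^T<2r$ and $N=L-M-3r>0$. Let $U$ be the $\EE$-span of the $z^ty^I$ with $t<N$ and $I\cap P_i=\emptyset$. Then $U\subseteq\KK_{P_i}$ and $\dim_\EE U=N2^M/D$. By Lemma~\ref{lem:field}(b), $\hat\alpha_i$ has degree $D$ over $\KK_{P_i}$. As $\sigma\le r\le D$ and $\sigma<n\le|\EE|$, Lemma~\ref{lem:split} gives $\xi_1,\dots,\xi_D\in R^\sigma$ for which the sum
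\[
\sum_{u=0}^{\sigma-1}\sum_{t=1}^{D}U\hat\alpha_i^u\xi_t
\]
is direct. This sum has dimension $\sigma N2^M$ over $\EE$. It lies in $(R_{N+D+\sigma})^\sigma\subseteq(R_{L-M})^\sigma$, where $\psi$ is injective. Hence $S=\psi(\sum_tU\xi_t)$ has $\dim_\EE S=N2^M$, and $S+S\alpha_i+\dots+S\alpha_i^{\sigma-1}$ is a direct sum. Let $Y$ be an $\EE$-linear complement of this sum in $\FF$. Then
\begin{equation}\label{eq:Y}
\dim_\EE Y=\sigma(L-N)2^M\le\delta L2^M .
\end{equation}
We repair node $i$ with
\[
V=g(x)\,\big(Y+S+Sx+\dots+Sx^{\sigma-1}\big),\qquad g(x)=\prod_{j\in Z}(x-\alpha_j).
\]
These polynomials have degree less than $r$, and $\dim V=\ell$. Since $g(\alpha_i)\ne0$, the full rank condition holds. The scheme is $\delta$-separable because $N/L\ge1-\delta$.

If $j\in Z$, then $V(j)=0$. For any other helper $j$, let $U'$ be the $\EE$-span of the $z^ty^I$ with $t<L$ and $I\cap(P_i\setminus P_j)=\emptyset$. By \eqref{eq:y}, $\hat\alpha_j^uU\subseteq U'$ for all $u<\sigma$. Thus $\sum_uS\alpha_j^u\subseteq\psi(\sum_tU'\xi_t)$, whose dimension over $\EE$ is at most
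\[
D\dim_\EE U'=L2^{M}\,2^{|P_i\cap P_j|}.
\]
Adding \eqref{eq:Y} and using $aL2^M=\ell/\sigma$ gives $\dim V(j)\le(2^{|P_i\cap P_j|}+\delta)\ell/\sigma$.
\end{IEEEproof}

\subsection{Schemes with overlapping sets and with disjoint sets}

\begin{thm}\label{thm:upper}
For all $q$, $2\le r<n$ and $0<\epsilon\le1$, there is an $RS(n,k)$ code in which every node has an $\epsilon$-separable scheme with excess $\epsilon$, and
\begin{equation}\label{eq:upper}
\ell\le\frac{8r^3M_0^2}{\epsilon}\,2^{M_0}\lceil\log_qn\rceil,\qquad
M_0=T\min\Big\{\frac{6T}{\epsilon},\ \frac{5n}{\epsilon r},\ n\Big\}.
\end{equation}
If the minimum is attained by the second or third term, the schemes can be taken balanced.
\end{thm}

\begin{IEEEproof}
We apply Theorem~\ref{thm:general} with $\delta=\epsilon/2$. Then $L\le8r^2M/\epsilon$ and $a\le M\lceil\log_qn\rceil$, so \eqref{eq:upper} holds whenever $M\le M_0$. In both constructions $M=Tm$, and we identify $[M]$ with $[T]\times\mathbb Z_m$.

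\noindent\textbf{Construction I}:
Let $m$ be a prime with $3T/\epsilon\le m\le6T/\epsilon$. Take $\sigma=r$ and $Z=\emptyset$. Let $f_j\in GF(m)[x]$ be the polynomial whose coefficient of $x^e$ is the digit of $m^e$ in the base-$m$ expansion of $j-1$. Put
\[
P_j=\{(t,f_j(t)):t\in[T]\}.
\]
Fix $i$ and a set $I\subseteq[T]$ of size $u$. Cut $[n]$ into $\lceil n/m^u\rceil$ consecutive blocks of length $m^u$, the last one possibly shorter. Two polynomials from the same block differ by a nonzero polynomial of degree less than $u$, so they do not agree on all of $I$. The number of $j\ne i$ for which $f_j$ agrees with $f_i$ on $I$ is therefore at most $\lceil n/m^u\rceil-1\le(n-1)/m^u$. Now $2^{|P_i\cap P_j|}$ counts the sets $I$ on which $f_i$ and $f_j$ agree. Summing over $I$ gives
\begin{equation}\label{eq:overlap}
\sum_{j\ne i}2^{|P_i\cap P_j|}\le(n-1)\Big(1+\frac1m\Big)^T .
\end{equation}
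Since $(1+1/m)^T\le e^{\epsilon/3}\le1+\epsilon/2$, the scheme has excess $\epsilon$. Here $M\le6T^2/\epsilon$.

\noindent\textbf{Construction II}:
Following \cite{GJ}, we split the nodes into groups and do not contact the group of the failed node. Let $m=\min\{n,\lceil4n/(\epsilon r)\rceil\}$ and $P_j=[T]\times\{j\bmod m\}$. Put $w=\lceil n/m\rceil-1$. Either $m=n$ and $w=0$, or $w\le n/m\le\epsilon r/4$. Take $\sigma=r-w$ and $Z=\{j\ne i:P_j=P_i\}$, so that $|Z|\le w$. Every other helper has $P_i\cap P_j=\emptyset$ and sends at most
\[
\frac{1+\epsilon/2}{1-\epsilon/4}\cdot\frac{\ell}{r}\le(1+\epsilon)\frac\ell r
\]
symbols. Here $M\le T\min\{n,5n/(\epsilon r)\}$.
\end{IEEEproof}

\begin{exa}
Let $q=2$, $r=16$ and $10^4\le n\le2^{44}$. Use the sets of Construction~I with $T=4$ and $m=11$, and take $\delta=1/20$. Then $M=a=44$ and $L=29440$, so $\ell<2^{69}$. By \eqref{eq:overlap}, the excess is at most $(12/11)^4-1+1/20<0.47$. To guarantee the same excess, \eqref{eq:lwj} needs at least $32$ cosets, and hence $\ell\ge2^{128}$.
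\end{exa}

\subsection{Numerical evaluations and discussions}

Fix $r$ and let $\epsilon\to0$. In Construction~I we may take $\delta=\epsilon^2$ and let $m$ be the first prime above $T/(\epsilon-2\epsilon^2)$. By \eqref{eq:overlap} the excess is still $\epsilon$, and
\[
\ell\le2^{(T^2+o(1))/\epsilon}\lceil\log_qn\rceil .
\]
Table~\ref{tab:exp} compares $T^2$ with the coefficient $(r-1)\log_2r$ given by \eqref{eq:lwj}. Ours is smaller for every $r\ge4$. Construction~II extends the result of \cite{GJ} to all rates and all $\epsilon\le1$. It also shows that $\ell=r^{O(n)}$, the order of \cite{YB}, already allows an excess as small as $r^{-n}$.

\begin{table}[t]
\centering
\caption{\normalfont Coefficient of $1/\epsilon$ in $\log_2\ell$, for long codes and small $\epsilon$.}\label{tab:exp}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $r=2$ & $r=4$ & $r=8$ & $r=16$ & $r=64$ & $r=256$\\ \hline
Scheme in \cite{LWJ} & 1 & 6 & 21 & 60 & 378 & 2040\\ \hline
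Construction I & 1 & 4 & 9 & 16 & 36 & 64\\ \hline
\end{tabular}
\end{table}

\section{Lower bounds on the sub-packetization size}

When $\epsilon=0$, each repair scheme yields a subspace that is invariant under a subfield determined by the helpers, and adding the failed node enlarges this subfield \cite{TYB,FQXF,YLi}. When $\epsilon>0$, the subspace is only nearly invariant and there may be no subfield at all. We replace the subfields by products of randomly chosen subspaces, and we measure their growth with a tool from additive combinatorics.

\subsection{Growth of products of subspaces}

The next lemma is due to Petridis \cite{Pet} for sets and to Lecouvey \cite{Lec} for subspaces. We need it for an average of several products. The proof is unchanged, and we include it in Appendix~B.

\begin{lem}\label{lem:pet}
Let $A_j$, $j\in H$, be a finite nonempty family of subspaces of $\FF$, and let $S\ne0$ be a subspace. Among the nonzero subspaces $X\subseteq S$, let $S'$ minimize $\frac1{|H|}\sum_{j\in H}\dim(XA_j)/\dim X$, and call the minimum $\kappa$. Then every subspace $C\subseteq\FF$ satisfies
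\[
\frac1{|H|}\sum_{j\in H}\dim(S'A_jC)\le\kappa\dim(S'C).
\]
\end{lem}

\begin{lem}\label{lem:growth}
Let $A_j$, $j\in J$, be a finite nonempty family of nonzero subspaces of $\FF$. Let $D,K>1$ and $0<\theta<1$. Call $i\in J$ \emph{good} if there are a subspace $S_i\ne0$ and a set $H_i\subseteq J$ with $|H_i|\ge(1-\theta)|J|$ such that
\begin{enumerate}
\item[(a)] $\dim(XA_i)\ge D\dim X$ for every subspace $X\subseteq S_i$;
\item[(b)] $\frac1{|H_i|}\sum_{j\in H_i}\dim(S_iA_j)\le K\dim S_i$.
\end{enumerate}
If at least $\gamma|J|$ indices are good, then
\[
\ln\ell\ \ge\ \frac{\gamma\ln D}{8}\,\min\Big\{\frac1\theta,\ \frac{\ln D}{\ln K}\Big\}.
\]
\end{lem}

\begin{IEEEproof}
Draw $j_1,j_2,\dots$ independently and uniformly from $J$. Put $C_0=\BB$ and $C_m=A_{j_1}\cdots A_{j_m}$. Fix $m\ge0$ and a good index $i$. Let $S'\subseteq S_i$ be given by Lemma~\ref{lem:pet} for the family indexed by $H_i$. By (b), its minimum is at most $K$.

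We first claim that, for every outcome,
\begin{equation}\label{eq:key}
\frac{\dim(C_mA_i)}{\dim C_m}\ \ge\ \frac{D\dim S'}{\dim(S'C_m)} .
\end{equation}
Apply Lemma~\ref{lem:pet} again, now to the subspace $C_m$ and the single space $A_i$. It gives a nonzero $C'\subseteq C_m$ whose ratio $\kappa'$ is at most the left side of \eqref{eq:key}. By (a),
\[
D\dim S'\le\dim(S'A_i)\le\dim(C'A_iS')\le\kappa'\dim(C'S')\le\kappa'\dim(C_mS'),
\]
which proves the claim.

Let $G$ be the event that $j_1,\dots,j_m\in H_i$. It has probability at least $(1-\theta)^m$. Given $G$, these indices are independent and uniform in $H_i$. So $m$ applications of Lemma~\ref{lem:pet} give $\Ex[\dim(S'C_m)\mid G]\le K^m\dim S'$. The left side of \eqref{eq:key} is always at least $1$. Hence, by \eqref{eq:key} and Jensen's inequality,
\[
\Ex\ln\frac{\dim(C_mA_i)}{\dim C_m}\ \ge\ (1-\theta)^m\max\{0,\ \ln D-m\ln K\}.
\]
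The index $j_{m+1}$ is independent of $C_m$ and is good with probability at least $\gamma$. For the other indices the logarithm is nonnegative. Summing over $m$ and using $\dim C_m\le\ell$, we obtain
\[
\ln\ell\ \ge\ \gamma\sum_{m\ge0}(1-\theta)^m\max\{0,\ \ln D-m\ln K\}.
\]
Let $\mu=\frac12\min\{1/\theta,\ln D/\ln K\}$. There are at least $\mu$ integers $m$ in $[0,\mu]$, and each contributes at least $\frac14\ln D$ to the sum.
\end{IEEEproof}

\subsection{Bound for separable schemes}

\begin{thm}\label{thm:sep}
Let $0<\epsilon\le1/10$, and suppose that every node of an $RS(n,k)$ code has an $\epsilon$-separable scheme with excess $\epsilon$. If $n\ge2r+2$, or if the schemes are balanced, then $\ln\ell\ge\Phi/160$.
\end{thm}

\begin{IEEEproof}
Put $K=(1+\epsilon)/(1-\epsilon)$, so that $\ln K\le K-1\le20\epsilon/9$. Fix a node $i$ with scheme $V$, and let $g,\sigma,S$ be as in Definition~\ref{def:sep}. Then $\deg g\le r-\sigma$. So the set $H_i=\{j\ne i:g(\alpha_j)\ne0\}$ satisfies
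\begin{equation}\label{eq:H}
|H_i|\ \ge\ n-1-(r-\sigma)\ =\ k-1+\sigma\ \ge\ \frac{(n-1)\sigma}{r}.
\end{equation}
For $j\in H_i$, the space $V(j)$ contains a nonzero multiple of $\sum_{u<\sigma}S\alpha_j^u$. Since $\ell\le\sigma\dim S/(1-\epsilon)$, the repair bandwidth condition gives
\begin{equation}\label{eq:cost}
\sum_{j\in H_i}\dim\Big(\sum_{u<\sigma}S\alpha_j^u\Big)\ \le\ K\,\frac{(n-1)\sigma}{r}\dim S\ \le\ K|H_i|\dim S .
\end{equation}

We next show that $\sigma$ is close to $r$. Each term on the left of \eqref{eq:cost} is at least $\dim S$. Hence $k-1+\sigma\le K(n-1)\sigma/r$, which rearranges to
\[
(k-1)\Big(\frac r\sigma-1\Big)\le(K-1)(n-1).
\]
If $n\ge2r+2$, then $n-1\le2(k-1)$ and $r/\sigma\le1+2(K-1)$. If the scheme is balanced, then $\dim S\le(1+\epsilon)\ell/r$ and $r/\sigma\le K$. In both cases $r/\sigma\le1+5\epsilon$. Therefore $r-\sigma\le5\epsilon r$ and $\sigma\ge D$, where $D=\lceil2r/3\rceil\ge\sqrt r$.

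Let $J=[n]$, and let $A_j$ be the span of $1,\alpha_j,\dots,\alpha_j^{D-1}$. We check that every $i$ is good in Lemma~\ref{lem:growth}, with $S_i=S$ and $\theta=(1+5\epsilon r)/n<1$. The size of $H_i$ follows from \eqref{eq:H}, and (b) follows from \eqref{eq:cost}. Evaluation at $\alpha_i$ is injective on $V$, so the sum $\sum_{u<\sigma}S\alpha_i^u$ is direct, and this gives (a). Finally,
\[
\frac1\theta\ge\frac1{10}\min\Big\{n,\frac n{\epsilon r}\Big\},\qquad
\frac{\ln D}{\ln K}\ge\frac{\ln r}{10\epsilon},\qquad \ln D\ge\frac{\ln r}{2}.
\]
Lemma~\ref{lem:growth} with $\gamma=1$ completes the proof.
\end{IEEEproof}

\subsection{Bound for all linear schemes}

We now assume nothing about the scheme, and the code need not be an RS code. The subspaces $S_i$ are extracted by an approximate form of the alignment argument of \cite{TYB}.

\begin{thm}\label{thm:all}
Let $n\ge2r+2$, let $D$ be an integer with $2\le D\le r$, and let $0<\epsilon\le1/(4Dr)$. If every node of an $\FF$-linear MDS code has a linear scheme with excess $\epsilon$, then
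\[
\ln\ell\ \ge\ \frac{\ln D}{16}\,\min\Big\{k-1,\ \frac{\ln D}{4Dr\epsilon}\Big\}.
\]
\end{thm}

\begin{IEEEproof}
Let $V_i$ be the scheme of node $i$, and put $\rho_{ij}=\dim V_i(j)$. The dual code is MDS of dimension $r$, so any $r$ coordinates determine a dual codeword. For every $r$-set $Q\subseteq[n]\setminus\{i\}$ we thus have
\begin{equation}\label{eq:Delta}
\Delta_i(Q)=\sum_{j\in Q}\rho_{ij}-\ell\ \ge\ 0 .
\end{equation}
By the repair bandwidth condition, the average of $\Delta_i(Q)$ over these sets is at most $\epsilon\ell$.

Choose distinct nodes $t_0,t_1,\dots,t_r$ uniformly at random, and let $J$ be the set of the other $k-1$ nodes. For $u\in[D]$, put $Q_u=\{t_0,\dots,t_r\}\setminus\{t_u\}$. Let $h^{(u)}$ be the dual codeword that equals $1$ at $t_0$ and vanishes on the rest of $Q_u$. It has no other zeros. Looking at the coordinates $t_1,\dots,t_D$, we see that the $h^{(u)}$ are linearly independent over $\FF$. For $i,j\in J$, define
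\[
A_j=\mathrm{span}_\BB\{h^{(1)}_j,\dots,h^{(D)}_j\},\qquad
S_{iu}=\{\eta\in\FF:\eta h^{(u)}\in V_i\},\qquad S_i=\bigcap_{u\in[D]}S_{iu}.
\]
For a subspace $X\subseteq S_i$, the space $\sum_uXh^{(u)}\subseteq V_i$ has dimension $D\dim X$. Projection to coordinate $i$ is injective on $V_i$, so $\dim(XA_i)=D\dim X$. This is condition (a) of Lemma~\ref{lem:growth}. Moreover, $S_iA_j\subseteq V_i(j)$, so
\begin{equation}\label{eq:sandwich}
\dim S_i\le\dim(S_iA_j)\le\rho_{ij}\qquad(j\in J).
\end{equation}

It remains to show that $S_i$ is large. The words of $V_i$ that vanish on $Q_u\setminus\{t_0\}$ are exactly those in $S_{iu}h^{(u)}$. Hence
\[
\dim S_{iu}\ \ge\ \ell-\sum_{j\in Q_u\setminus\{t_0\}}\rho_{ij}\ =\ \rho_{it_0}-\Delta_i(Q_u).
\]
All the $S_{iu}$ lie in $V_i(t_0)$, which has dimension $\rho_{it_0}$. Therefore
\begin{equation}\label{eq:core}
\rho_{it_0}-\dim S_i\le\sum_{u\in[D]}\Delta_i(Q_u).
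\end{equation}
Put $H_i=J\setminus\{i\}$, and let $\bar\rho_i$ be the average of $\rho_{ij}$ over $j\in H_i$. Since $|H_i|=k-2\ge r$, \eqref{eq:Delta} gives $\bar\rho_i\ge\ell/r$. By \eqref{eq:sandwich}, $e_i=\bar\rho_i-\dim S_i$ is nonnegative.

Condition on $i\in J$. Then each $Q_u$ is a uniform $r$-subset of $[n]\setminus\{i\}$, and $\bar\rho_i$ and $\rho_{it_0}$ have the same expectation. So \eqref{eq:core} gives $\Ex[e_i\mid i\in J]\le D\epsilon\ell$. We can thus fix $t_0,\dots,t_r$ so that the average of $e_i$ over $J$ is at most $D\epsilon\ell$. At least half of the nodes $i\in J$ then satisfy $e_i\le2D\epsilon\ell\le\ell/(2r)$. For these nodes,
\[
\dim S_i\ge\frac{\ell}{2r}>0,\qquad \frac{\bar\rho_i}{\dim S_i}=1+\frac{e_i}{\dim S_i}\le1+4Dr\epsilon .
\]
By \eqref{eq:sandwich}, condition (b) holds for them with $K=1+4Dr\epsilon$. Apply Lemma~\ref{lem:growth} with $\gamma=1/2$ and $\theta=1/(k-1)$, and use $\ln K\le4Dr\epsilon$.
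\end{IEEEproof}

\subsection{The tradeoff and discussions}

Recall $\Phi$ and $\Psi$ from \eqref{eq:phipsi}.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all prime powers $q$, all $r\ge2$, all $n\ge2r+2$ and all $0<\epsilon\le1/10$,
\begin{align}
c\Big(\min\Big\{n,\frac1{\epsilon r}\Big\}+\Psi\Big)\ &\le\ \ln\ell^*\ \le\ C(\Phi+\Psi),\label{eq:main1}\\
c\,(\Phi+\Psi)\ &\le\ \ln\lsep\ \le\ C(\Phi+\Psi).\label{eq:main2}
\end{align}
In particular, for every fixed $r$,
\[
\ln\ell^*=\Theta\Big(\min\Big\{n,\frac1\epsilon\Big\}+\min\Big\{\ln\frac1\epsilon,\ n\ln n\Big\}+\ln\lceil\log_qn\rceil\Big).
\]
Moreover, if $\epsilon\le1/(nr^2)$, then $\ln\ell^*\ge c(\Phi+\Psi)$ for every $r$.
\end{thm}

\begin{IEEEproof}
In Theorem~\ref{thm:upper} we have $\ln r\le M_0=O(\Phi)$. Hence $\ln\lsep=O(\Phi+\ln\frac1\epsilon+\ln\lceil\log_qn\rceil)$. Result (B), applied to the first $n$ primes that are at least $r$, gives $\ln\lsep=O(n\ln n)$. Together these prove the upper bounds.

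For the lower bounds, take an RS code with excess $\epsilon$. It suffices to bound $\ln\ell$ below by a constant multiple of each summand. Note that $k-1\ge n/2$.

The evaluation points are distinct, so $\ell\ge\lceil\log_qn\rceil$. A nonzero dual codeword has weight at least $k+1$, so $k\le b\le1.1(n-1)\ell/r$. This gives $\ell>r/2.2$. It also gives $\ell\ge2$, because $1.1(n-1)/r\le0.55(k+1)<k$. Hence $\ell^3\ge4\ell>r$, and $\ln\ell\ge\frac13\ln r$.

If $\epsilon\le1/(8r)$, Theorem~\ref{thm:all} with $D=2$ gives
\begin{equation}\label{eq:D2}
\ln\ell=\Omega\big(\min\{n,1/(\epsilon r)\}\big).
\end{equation}
If $\epsilon>1/(8r)$, then \eqref{eq:D2} follows from $\ell\ge2$.

Next we show that $\ln\ell=\Omega(\min\{\ln\frac1\epsilon,n\ln n\})$. If $\epsilon>n^{-2}$, then $\ln\frac1\epsilon\le\ln r+\min\{2n,\frac1{\epsilon r}\}$, and both terms are $O(\ln\ell)$. Now let $\epsilon\le n^{-2}$. If $\epsilon n\ell\ge1$, then $\ell\ge\epsilon^{-1/2}$. Otherwise, the integer $rb$ is less than $(n-1)\ell+1$ for every node, so \eqref{eq:msr} holds with equality. Result (A) then gives $\ell\ge k!=e^{\Omega(n\ln n)}$.

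This proves \eqref{eq:main1}, and Theorem~\ref{thm:sep} completes \eqref{eq:main2}. For fixed $r$, both $\Phi$ and $\min\{n,1/(\epsilon r)\}$ are $\Theta(\min\{n,1/\epsilon\})$. Finally, if $\epsilon\le1/(nr^2)$, Theorem~\ref{thm:all} with $D=r$ gives $\ln\ell=\Omega(n\ln r)=\Omega(\Phi)$.
\end{IEEEproof}

The theorem has the following consequences.
\begin{enumerate}
\item For fixed $r$ there are three regimes. For $\epsilon\ge1/n$, we have $\ln\ell^*=\Theta(1/\epsilon+\ln\lceil\log_qn\rceil)$. For $2^{-n}\le\epsilon\le1/n$, we have $\ln\ell^*=\Theta(n)$. Below that, $\ln\ell^*=\Theta(\ln\frac1\epsilon)$ until it reaches the value $\Theta(n\ln n)$ of exact repair. In particular, the exponential dependence on $1/\epsilon$ in \cite{LWJ} cannot be avoided.
\item For $n\ge\max\{r,1/\epsilon\}\ln r$, we have $\Phi=\ln^2r/\epsilon$. So the exponent of Construction~I is optimal among separable schemes, up to an absolute constant.
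\item For $\epsilon\ge1/n$, we have $\Phi=\Omega(\ln r/\epsilon)$. Theorem~\ref{thm:sep} thus gives the bound $r^{\Omega(1/\epsilon)}$ of \cite{GJ} for balanced separable schemes at every rate. At a fixed rate this is tight. If $\epsilon$ is fixed and both $r$ and $n/r$ tend to infinity, separable schemes need strictly more than $r^{O(1/\epsilon)}$.
\end{enumerate}

\section{Conclusion}

We constructed RS codes that come within a factor $1+\epsilon$ of the MSR bound with sub-packetization size $2^{O(\log^2r/\epsilon)}\lceil\log_qn\rceil$, and we proved lower bounds from the growth of products of subspaces. The two sides give the order of $\log\ell$ for all linear schemes when $r$ is fixed, and for separable schemes when $r$ is arbitrary. For unrestricted linear schemes with growing $r$ and $\epsilon>1/(nr^2)$, the two sides of \eqref{eq:main1} can differ by a factor of order $r\ln^2r$. The loss arises in Theorem~\ref{thm:all}, where the errors of $r$ helpers add up. Whether $\ln\ell^*=\Theta(\Phi+\Psi)$ holds in this range remains open.

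\appendices

\section{Proof of Lemma \ref{lem:split}}

\begin{IEEEproof}
Let $\beta_e$, $e\in\mathbb Z_D$, be the distinct conjugates of $\alpha$ over $\KK'$, and index the vectors by $t\in\mathbb Z_D$. Write $\xi_t=(f_{t,0}(\alpha),\dots,f_{t,\sigma-1}(\alpha))$, where each $f_{t,w}$ has degree less than $D$. Form the $\sigma D\times\sigma D$ matrix whose entry in row $(t,u)$ and column $(e,w)$ is $\beta_e^uf_{t,w}(\beta_e)$. If the $f_{t,w}$ have coefficients in $\EE$, then any $\KK'$-linear relation among the $\alpha^u\xi_t$ is also a relation among the rows. So it suffices to make the determinant nonzero.

The determinant is a polynomial in the coefficients of the $f_{t,w}$. Each coefficient occurs in $\sigma$ rows, so the degree in each variable is at most $\sigma$. To see that this polynomial is nonzero, interpolate over the splitting field so that $f_{t,w}(\beta_e)$ is $1$ for $e=t+w$ and $0$ otherwise. After reordering the columns, the matrix is block diagonal with blocks $(\beta_{t+w}^u)_{0\le u,w<\sigma}$. These Vandermonde matrices are nonsingular because $\sigma\le D$. Since $|\EE|>\sigma$, the determinant is nonzero at some point with coordinates in $\EE$.
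\end{IEEEproof}

\section{Proof of Lemma \ref{lem:pet}}

\begin{IEEEproof}
We use induction on $\dim C$; the case $C=0$ is trivial. Write $C=C'\oplus\BB\eta$ with $\eta\ne0$, and let $X=\{x\in S':x\eta\in S'C'\}$. Then
\[
\dim(S'C)=\dim(S'C')+\dim S'-\dim X .
\]
For each $j$, the space $XA_j\eta$ lies in both $S'A_jC'$ and $S'A_j\eta$. Hence
\[
\dim(S'A_jC)\le\dim(S'A_jC')+\dim(S'A_j)-\dim(XA_j).
\]
Average over $j\in H$. The first term becomes at most $\kappa\dim(S'C')$ by induction, and the second becomes $\kappa\dim S'$. The average of $\dim(XA_j)$ is at least $\kappa\dim X$ by minimality. The total is therefore at most $\kappa\dim(S'C)$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{DGW} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{GW} V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017.

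\bibitem{DM} H.~Dau and O.~Milenkovic, ``Optimal repair schemes for some families of full-length Reed-Solomon codes,'' in \emph{Proc. IEEE ISIT}, 2017.

\bibitem{TYB} I.~Tamo, M.~Ye, and A.~Barg, ``Optimal repair of Reed-Solomon codes: Achieving the cut-set bound,'' in \emph{Proc. IEEE FOCS}, 2017, arXiv:1706.00112.

\bibitem{QFXF} J.~Qiu, W.~Fang, S.-T. Xia, and F.-W. Fu, ``Reed-Solomon codes with optimal repair bandwidth: A basis-transformation approach,'' arXiv:2601.10685, 2026.

\bibitem{FQXF} W.~Fang, J.~Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.

\bibitem{YLi} Y.~Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.

\bibitem{YB} M.~Ye and A.~Barg, ``Explicit constructions of MDS array codes and RS codes with optimal repair bandwidth,'' in \emph{Proc. IEEE ISIT}, 2016.

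\bibitem{CV} A.~Chowdhury and A.~Vardy, ``Improved schemes for asymptotically optimal repair of MDS codes,'' arXiv:1710.01867, 2017.

\bibitem{LWJ} W.~Li, Z.~Wang, and H.~Jafarkhani, ``On the sub-packetization size and the repair bandwidth of Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~9, 2019, arXiv:1806.00496.

\bibitem{GJ} V.~Guruswami and H.~Jiang, ``Near-optimal repair of Reed-Solomon codes with low sub-packetization,'' in \emph{Proc. IEEE ISIT}, 2019, arXiv:1907.03931.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of MSR codes,'' in \emph{Proc. ACM STOC}, 2019.

\bibitem{RTGE} A.~S. Rawat, I.~Tamo, V.~Guruswami, and K.~Efremenko, ``MDS code constructions with small sub-packetization and near-optimal repair bandwidth,'' arXiv:1709.08216, 2017.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd~ed. Springer, 2009.

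\bibitem{AR} D.~Aggarwal and S.~Ram, ``Splitting subspaces of linear operators over finite fields,'' \emph{Finite Fields Appl.}, vol.~78, 2022.

\bibitem{Pet} G.~Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, 2012, arXiv:1101.3507.

\bibitem{Lec} C.~Lecouvey, ``Pl\"unnecke and Kneser type theorems for dimension estimates,'' \emph{Combinatorica}, vol.~34, 2014, arXiv:1109.0134.

\end{thebibliography}

\end{document}
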